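\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\chib}{\overline{\chi}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ev}{{\overline{0}}}
\newcommand{\od}{{\overline{1}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
\bf\large
A SHORT CONSTRUCTION OF VASSILIEV INVARIANTS NOT COMING FROM
SEMISIMPLE LIE ALGEBRAS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give an elementary proof of the theorem of Vogel and Lieberum that, for
every even $k\geq 2$, some non-zero combination of connected Chinese
characters with $k$ legs is annihilated by all semisimple Lie algebras.
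The combinations are explicit. They come from a polynomial identity between
two ladders that holds in all simple Lie algebras and fails in the Lie
superalgebra $D(2,1,2)$. For $k\geq 4$ the construction starts in degree
$k+12$ instead of $k+15$.
\end{abstract}

\section*{Introduction}

Vogel showed that semisimple Lie algebras do not detect all combinations of
Chinese characters with two legs (\cite{Vog}), and Lieberum extended this to
every even number of legs (\cite{Lie}). Their proof constructs an algebra
$\Lambda$ acting on connected diagrams, attaches a character of $\Lambda$ to
each simple Lie superalgebra with Casimir, computes these characters on an
infinite sequence of elements $x_n$, and determines the ring generated by the
resulting polynomials. For four or more legs it also uses Verma modules and a
theorem of Kricker (\cite{Kri}). The recent accounts \cite{KLS} and \cite{KS}
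likewise work with $\Lambda$ and its characters.

The proof in this paper needs none of these steps. We put ladders at two
places in a diagram. Their rungs define two commuting operators, so a
polynomial in the rungs acts as zero once it vanishes on all pairs of
eigenvalues. The table of Casimir eigenvalues on symmetric squares gives one
polynomial of degree $13$ that does this for all simple Lie algebras. On the
non-zero eigenvalues of $D(2,1,2)$ the same polynomial is a non-zero multiple
of $x-y$. Hence only ladders with at most one rung have to be evaluated.

Several ideas are taken from the earlier proof. The ladders, the linear forms
that single out the series of simple Lie algebras, the use of
$D(2,1,\alpha)$, and the removal of a vertex in the case of two legs are due
to Vogel. Starting from wheels is Lieberum's idea. Relations between diagrams
containing several ladders were studied by Kneissler (\cite{Kne}). What we add
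is the identity of Proposition~\ref{lie} and its counterpart,
Proposition~\ref{super}. The proof of Theorem~\ref{main} quotes only the
construction of tensors from diagrams, the eigenvalue table, and the root data
of $D(2,1,\alpha)$.

\section{The Main Result}

We work over $\C$ and use the notation of \cite{BN}. Thus $\B$ is spanned by
Chinese characters modulo (AS) and (IHX), and $\chib:\B\to\A$ attaches the
univalent vertices, or {\em legs}, to a circle in all possible orders. The
degree is half the number of vertices. A Lie algebra $L$ with Casimir element
$\omega$ gives a map $W_{L,\omega}:\A\to U(L)$ through which all weight
systems coming from $(L,\omega)$ factor.

\begin{theorem}\label{main}
Let $k\geq 2$ be even, and let $d=15$ or $d\geq 17$. If $k\geq 4$, allow also
$d=12,14,16$. Then $\B$ contains a non-zero combination $D_{k+d,k}$ of
connected Chinese characters of degree $k+d$ with $k$ legs such that
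$W_{L,\omega}(\chib(D_{k+d,k}))=0$ for every semisimple Lie algebra $L$ and
every Casimir element $\omega$ of $L$.
\end{theorem}

Without the values $d=12,14,16$ this is Theorem~1 of \cite{Lie}. The
consequence for knots is drawn as in that paper.

\begin{coro}
For these $k$ and $d$ there is a primitive Vassiliev invariant of degree
$k+d$ that lies outside the span of the invariants coming from semisimple Lie
algebras and that the $n$-th cabling multiplies by $n^k$ modulo invariants of
lower degree.
\end{coro}
{\bf Proof:}
Take a linear form on $\B\cong\A$ that is non-zero on $D_{k+d,k}$ and is
supported on the connected Chinese characters of degree $k+d$ with $k$ legs.
Compose it with the Kontsevich integral. The assertion on cabling follows from
\cite{KSA}, Theorem~3, and \cite{BN}, Exercise~3.14.
$\Box$

\section{Ladders in Simple Lie Algebras}

Let $L$ be a finite-dimensional simple Lie algebra or superalgebra with an
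even, supersymmetric, invariant, non-degenerate form $B=\langle\, ,\rangle$
and Casimir element $\omega=\sum e_i\otimes e^i$. Formulas in elements of $L$
are to be read with the usual sign rule.

A diagram whose legs are divided into $p$ numbered inputs and $q$ numbered
outputs defines an $L$-linear map $L^{\otimes p}\to L^{\otimes q}$, which we
call its {\em value} (\cite{BN}, \cite{Vai}). A vertex with two inputs, a
crossing, a cap and a cup give the bracket $\mu$, the flip $\tau$, $B$ and
$\omega$ respectively. Gluing of legs corresponds to contraction, and the
relations (AS) and (IHX) are respected. We use the same letter for a
combination of diagrams and for its value. Put
$$
\sigma=\tfrac12(1+\tau),\qquad K=\omega\circ B,
$$
$$
\Psi(u\otimes v)=\sum\,[u,e_i]\otimes[e^i,v],\qquad
T(u)=\tfrac12\sum\,[e_i,[e^i,u]].
$$
Then $\Psi^n$ is a ladder with $n$ rungs. From a diagram or map $A$ with two
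inputs and two outputs we make one with two inputs and one output
(see Figure~\ref{fig}):
\begin{equation}\label{defY}
Y(A)=(\mu\otimes B)\circ(1\otimes A\otimes 1)\circ(\omega\otimes 1\otimes 1).
\end{equation}

\begin{figure}[!h]
\centering
\begin{tikzpicture}[scale=0.6]
\draw (0,0)--(0,3) (1,0)--(1,3) (0,1.5)--(1,1.5);
\node at (0.5,-0.6) {$\Psi$};
\draw (3.5,0)--(3.5,1) (3.5,2)--(3.5,3);
\draw (3.5,1.5) circle (0.5);
\node at (3.5,-0.6) {$2T$};
\draw (7,1) rectangle (8.6,1.8);
\node at (7.8,1.4) {$A$};
\draw (7.3,1) arc (0:-180:0.5) -- (6.3,1.8) -- (6.8,2.4) -- (7.3,1.8);
\draw (6.8,2.4)--(6.8,3) (8.3,0)--(8.3,1);
\draw (8.3,1.8) arc (180:0:0.5) -- (9.3,0);
\node at (7.8,-0.6) {$Y(A)$};
\begin{scope}[shift={(13,1.6)}]
\draw (-1,-1.6)--(-1,0) arc (180:0:1) -- (1,-1.6);
\draw (-1,-0.8)--(1,-0.8);
\foreach \w in {30,70,110,150} \draw (\w:1)--(\w:1.5);
\end{scope}
\node at (13,-0.6) {$S_6$};
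\end{tikzpicture}
\caption{The basic diagrams, with inputs at the bottom, and a wheel}
\label{fig}
\end{figure}

By Schur's lemma $T$ is a scalar $t$. The Casimir operator acts on $L$ as $2t$
and on $L\otimes L$ as $4t-2\Psi$. Since it commutes with $L$-linear maps, we
have $\Psi\tau=\tau\Psi$, $\Psi\omega=2t\omega$ and $\mu\Psi=t\mu$.

\begin{lemma}\label{small}
We have $Y(\sigma-K)=-\frac32\,\mu$ and $Y(\Psi\sigma)=\frac32\,t\mu$.
\end{lemma}
{\bf Proof:}
Evaluate on $u\otimes v$, summing over repeated indices:
\begin{align*}
Y(1)&:\quad [e_i,e^i]\,\langle u,v\rangle=0,\\
Y(\tau)&:\quad [e_i,u]\,\langle e^i,v\rangle=-[u,v],\\
Y(K)&:\quad [e_i,e_j]\,\langle e^i,u\rangle\langle e^j,v\rangle=[u,v],\\
Y(\Psi)&:\quad [e_i,[e^i,e_j]]\,\langle[e^j,u],v\rangle=2t\,[u,v],\\
Y(\Psi\tau)&:\quad [e_i,[u,e_j]]\,\langle[e^j,e^i],v\rangle
 =[[u,e_j],[e^j,v]]=t\,[u,v].\qquad\Box
\end{align*}

Now regard $t,x,y$ as variables, and put
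$$
z=t-x-y,\qquad P(x,y)=(x+y)(x+2y)(2x+y).
$$
For $m\geq 0$ define a homogeneous polynomial of degree $13+m$ by
\begin{equation}\label{defF}
\begin{split}
F_m(t,x,y)={}&(x-y)(x-2t)(y-2t)(3z-2t)\\
&\cdot P(x,y)P(y,z)P(z,x)\,(x^m+y^m+z^m).
\end{split}
\end{equation}
Expand it as $F_m=\sum f_{abc}\,t^ax^by^c$ and form the combination of
diagrams
\begin{equation}\label{defZ}
Z_m=\sum f_{abc}\ \Psi^b\sigma\otimes T^aY(\Psi^c\sigma).
\end{equation}
Suppose that $\Psi$ is diagonalizable on $S^2L=\sigma(L\otimes L)$. Write
$\sigma=\sum_x\pi_x$, where $\pi_x$ is $\sigma$ followed by the projection to
the eigenspace for $x$. Then $\Psi^b\sigma=\sum_x x^b\pi_x$, so the value of
$Z_m$ is
\begin{equation}\label{spectral}
\sum_{x,y}F_m(t,x,y)\ \pi_x\otimes Y(\pi_y),
\end{equation}
where $x$ and $y$ run over the eigenvalues of $\Psi$ on $S^2L$.

For a simple Lie algebra, $\Psi$ is a scalar on each irreducible summand of
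$S^2L$. On $\C\omega$ this scalar is $2t$. If long roots have squared length
$2$, the other eigenvalues are among the following (\cite{LM}, Section~1, and
\cite{Del}).
$$
\begin{array}{l|l|l}
L & t & \mbox{eigenvalues}\\ \hline
{\rm sl}_n & n & -2,\ \ 2,\ \ n\\
{\rm so}_n & n-2 & -2,\ \ 4,\ \ n-4\\
{\rm sp}_{2n} & n+1 & -2,\ \ 1,\ \ n+2\\
G_2,\,F_4,\,E_6,\,E_7,\,E_8 & 4,\,9,\,12,\,18,\,30 & -2,\ \ 2+t/3
\end{array}
$$
The entries are the numbers $2t-\frac12\langle\lambda,\lambda+2\rho\rangle$
for the highest weights $\lambda\neq0$ of $S^2L$, where $\rho$ is half the sum
of the positive roots. The entry $-2$ belongs to twice the highest root. The
other summands, when present, have highest weights $(1,1,0,\dots,0,-1,-1)$ and
$(1,0,\dots,0,-1)$ for ${\rm sl}_n$, and Young diagrams $(1,1,1,1)$, $(2)$ for
${\rm so}_n$ and $(2,2)$, $(1,1)$ for ${\rm sp}_{2n}$. In the exceptional
cases there is just one other summand, of dimension $27$, $324$, $650$,
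$1539$, $3875$ respectively.

\begin{prop}\label{lie}
The value of $Z_m$ is zero for every simple Lie algebra.
\end{prop}
{\bf Proof:}
We show that all coefficients in Formula~(\ref{spectral}) vanish. As $F_m$ is
homogeneous, we may normalize the form as in the table. By the first three
factors of $F_m$ we may assume that $x$ and $y$ are different entries of one
row. In a classical row the three entries have sum $t$, so $z$ is the
remaining entry. Then $F_m$ vanishes because $P$ is symmetric and
$P(-2,2)=P(-2,4)=P(-2,1)=0$. In the exceptional row $x+y=t/3$, so $3z-2t=0$.
$\Box$

\section{Ladders in $D(2,1,2)$}

In this section $L$ is the simple Lie superalgebra $D(2,1,\alpha)$ with
$\alpha=2$ (\cite{Kac}; see also \cite{Pat}, Section~2). Its even part
$L_\ev$ is ${\rm sl}_2\oplus{\rm sl}_2\oplus{\rm sl}_2$, and its odd part
$L_\od$ is the tensor product of the three standard modules. The even roots
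are $\pm2\eps_i$ and the odd roots are $\pm\eps_1\pm\eps_2\pm\eps_3$. The
invariant form can be scaled so that
$$
\langle2\eps_i,2\eps_j\rangle=-a_i\delta_{ij},\qquad (a_1,a_2,a_3)=(-3,1,2).
$$
Let $h$ be the element of the Cartan subalgebra with $\eps_i(h)=\delta_{i1}$.
The list of roots gives
\begin{equation}\label{wheel}
\str\,(\ad h)^k=2^{k+1}-8\qquad(k\geq2\mbox{ even}).
\end{equation}
For $k=2$ the left-hand side is $2t\langle h,h\rangle$, and
$\langle h,h\rangle\neq0$. Hence $t=0$.

The next lemma is known from \cite{Vog}. We prove it from the root data.

\begin{lemma}\label{square}
The operator $\Psi$ is diagonalizable on $S^2L$ with eigenvalues $0,1,2,-3$,
and $\pi_0=K$.
\end{lemma}
{\bf Proof:}
Let $E_i$ be a root vector for $2\eps_i$, and let $M_i\subset S^2L$ be the
submodule generated by $E_i^2$. Only the Cartan part of $\omega$ contributes
to $\Psi(E_i\otimes E_i)$, so $\Psi=a_i$ on $M_i$. We claim that $L$ acts
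trivially on $N=S^2L/(M_1\oplus M_2\oplus M_3)$.

The even part of $S^2L$ is $S^2L_\ev\oplus\bigwedge^2L_\od$. By the
Clebsch--Gordan rule its non-trivial irreducible $L_\ev$-summands have highest
weights $4\eps_i$ and $2\eps_i+2\eps_j$ $(i\neq j)$. The weight space of
$4\eps_i$ is spanned by $E_i^2$. That of $2\eps_i+2\eps_j$ has the basis
$E_iE_j$, $v_+v_-$, where $v_\pm$ is a root vector for
$\eps_i+\eps_j\pm\eps_l$ and $l$ is the third index. Apply to $E_i^2$, one
after the other, root vectors for the two roots $-\eps_i+\eps_j\pm\eps_l$. In
the result $v_+v_-$ has a non-zero coefficient. So this weight space contains
a non-zero vector of $M_i$, and likewise one of $M_j$, and these two vectors
span it. Therefore $L_\ev$ acts trivially on $N_\ev$.

Suppose that $n\in N_\od$ is a non-zero vector of weight $\lambda$. The
coordinates of $\lambda$ are odd, so $\lambda\neq0$. Let $\beta\neq\pm\lambda$
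be an odd root. The root vectors for $\beta$ and $-\beta$ annihilate $n$,
because $N_\ev$ has no non-zero weight. So does their bracket, which means
that $\langle\lambda,\beta\rangle=0$. Thus $\lambda$ is orthogonal to at least
three of the four roots $\eps_1\pm\eps_2\pm\eps_3$. This is impossible, since
any three of them are linearly independent. Hence $N_\od=0$, and the claim
follows.

A linear form on $N$ is now an even invariant bilinear form on $L$, so
$\dim N\leq1$. The form $B$ vanishes on each $M_i$, whereas
$B(\omega)=\dim L_\ev-\dim L_\od=1$. It follows that
$S^2L=\C\omega\oplus M_1\oplus M_2\oplus M_3$ and that $K$ is the projection
to the first summand. On this summand $\Psi=2t=0$.
$\Box$

\begin{prop}\label{super}
Let $m\neq1$. For $D(2,1,2)$ the value of $Z_m$ is
$c_m\,\Psi\sigma\otimes\mu$ with a number $c_m\neq0$. Moreover,
$Y(\Psi^3\sigma)=9\mu$.
\end{prop}
{\bf Proof:}
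Put $\pi=\pi_1+\pi_2+\pi_{-3}=\sigma-K$. By Lemma~\ref{small} we have
$Y(\pi)=-\frac32\mu$ and $Y(\Psi\sigma)=0$. For $t=0$, Formula~(\ref{defF})
reads
$$
F_m=(x-y)\cdot 3xyz\,P(x,y)P(y,z)P(z,x)\,(x^m+y^m+z^m).
$$
This vanishes if $x=0$ or $y=0$. If $x\neq y$ lie in $\{1,2,-3\}$, then $z$ is
the third element of this set. The factor after $x-y$ is symmetric in $x,y,z$,
so it always takes the value
$$
\gamma_m=3\cdot(-6)\cdot60\cdot4\cdot(-10)\cdot\bigl(1+2^m+(-3)^m\bigr),
$$
which is non-zero for $m\neq1$. Thus $F_m=\gamma_m(x-y)$ for all
$x,y\in\{1,2,-3\}$, and Formula~(\ref{spectral}) becomes
$$
\gamma_m\bigl(\Psi\sigma\otimes Y(\pi)-\pi\otimes Y(\Psi\sigma)\bigr)
=-\tfrac32\gamma_m\,\Psi\sigma\otimes\mu.
$$
Finally, $1,2,-3$ are the roots of $x^3-7x+6$. So
$\Psi^3\sigma=7\Psi\sigma-6\pi$, and $Y(\Psi^3\sigma)=9\mu$.
$\Box$

\section{The Elements $D_{k+d,k}$}

The number in Formula~(\ref{wheel}) is zero for $k=2$. In that case we shall
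join the two legs and remove a vertex. Let $\Gamma$ be a connected diagram
without legs and let $v$ be one of its vertices. Deleting $v$ leaves a diagram
with three cyclically ordered outputs. Denote by $\Gamma_v$ the image of its
value in the (super) exterior power $\bigwedge^3L$. The following lemma is a
weak form of a result of \cite{Vog}, which is put to similar use in
\cite{Pat}. The proof is the classical argument for the pair symmetry of a
curvature tensor.

\begin{lemma}\label{open}
The element $\Gamma_v$ does not depend on $v$.
\end{lemma}
{\bf Proof:}
It suffices to compare two vertices $v\neq w$ joined by an edge $e$. Number
the other half-edges at $v$ and $w$ so that the cyclic orders are $(e,1,2)$
and $(e,3,4)$. Deleting $v$, $w$ and $e$ leaves a diagram with value
$\sum u_1\otimes u_2\otimes u_3\otimes u_4$. For each even permutation
$(i,j,p,q)$ of $(1,2,3,4)$ put
$$
r_{ij}=\sum\,[u_i,u_j]\wedge u_p\wedge u_q.
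$$
Then $r_{ij}=r_{ji}$, and up to a common sign $\Gamma_w=r_{12}$ and
$\Gamma_v=r_{34}$. By invariance we can write
$\sum u_1\otimes\dots\otimes u_4=\sum e_n\otimes f(e^n)$ with an $L$-linear
map $f:L\to L^{\otimes3}$. So $r_{12}+r_{13}+r_{14}$ is the image of
$$
\sum u_1\cdot(u_2\otimes u_3\otimes u_4)=\sum e_n\cdot f(e^n)
=f\Bigl(\sum\,[e_n,e^n]\Bigr)=0.
$$
In the same way $\sum_{j\neq i}r_{ij}=0$ for each $i$. Adding the equations
for $i=1,2$ and subtracting those for $i=3,4$ gives $r_{12}=r_{34}$.
$\Box$

\medskip

{\bf Proof of Theorem~\ref{main}:}
Let $m\geq0$, $m\neq1$. Suppose that a diagram contains a piece $\Psi\sigma$
and a further trivalent vertex $\mu$. Then we can {\em substitute} $Z_m$ for
$\Psi\sigma\otimes\mu$. This keeps the legs and adds $2(12+m)$ trivalent
vertices. By Proposition~\ref{lie} the result has value zero for all simple
Lie algebras. By Proposition~\ref{super} its value for $D(2,1,2)$ is $c_m$
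times the original value.

{\em The case $k\geq4$.}
Let $S_k$ be the wheel with $k$ legs. Two neighbouring trivalent vertices of
$S_k$ form a piece $\Psi$ whose inputs are legs, as in Figure~\ref{fig}. Legs
are unordered in $\B$, so we may write this piece as $\Psi\sigma$. Choose a
third trivalent vertex and substitute $Z_m$. Call the result $D_{k+d,k}$,
where $d=12+m$. Taking values in $D(2,1,2)$ and feeding $h$ into all legs is a
linear form on $\B$. By Formula~(\ref{wheel}) it sends $D_{k+d,k}$ to
$\pm c_m(2^{k+1}-8)$. So $D_{k+d,k}\neq0$.

{\em The case $k=2$.}
In $Y(\Psi^2\circ\Psi\sigma)$ substitute $Z_m$ for the piece $\Psi\sigma$ and
the vertex $\mu$ of Formula~(\ref{defY}). The result $U_m$ has $31+2m$
trivalent vertices, and its value for $D(2,1,2)$ is $9c_m\mu$. Attach both
inputs of $U_m$ to a new vertex $v_0$ whose third edge is a leg. This gives an
element $D_{2+d,2}$ of degree $2+d$, where $d=15+m$.

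Given a connected Chinese character of this degree with two legs, join the
legs to obtain $\Gamma$, and form $\Gamma_v$ for $L=D(2,1,2)$. By
Lemma~\ref{open} the vertex $v$ may be chosen away from any given (AS)- or
(IHX)-relation, so this defines a linear map on the corresponding summand of
$\B$. Choosing $v=v_0$, we see that it sends $D_{2+d,2}$ to $\pm9c_m$ times
the structure tensor of $L$. So $D_{2+d,2}\neq0$.

In both cases the diagrams involved are connected. Indeed, the only
disconnected terms of $T^aY(\Psi^c\sigma)$ are those containing $Y(1)$. They
vanish by (AS) and are omitted. The piece $\Psi^b\sigma$ does no harm even for
$b=0$, because the rest of the diagram is connected and both outputs of the
piece are attached to it.

Finally let $L$ be a semisimple Lie algebra. Its simple ideals are orthogonal
to each other for every invariant form. So the value of a connected diagram
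for $L$ is the sum of its values for these ideals, and the value of
$D_{k+d,k}$ in $L^{\otimes k}$ is zero. The element
$W_{L,\omega}(\chib(D_{k+d,k}))$ is obtained from this tensor by multiplying
its factors in $U(L)$ in all orders and adding up. Hence it is zero as well.
$\Box$

\end{document}
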